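\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\udot}{{}^{\textstyle .}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A $2$-local proof of the uniqueness of $\PSU_3(8)$ in the Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Wilson's theorem that all subgroups $\PSU_3(8)$
of the Monster are conjugate. It uses the action of a $2$-local subgroup on
the Leech lattice, and needs neither a classification of subgroups
$\PSL_2(8)$ nor any machine computation beyond the tables in the Atlas.
\end{abstract}

\maketitle

\section{Introduction}
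The list of maximal subgroups of the Monster $\MM$ was completed by Dietrich,
Lee and Popiel \cite{DLP}. One of the earlier results on which they rely is
the following theorem of Wilson \cite{U38}, which we prove again here.
\emph{The Monster has exactly one conjugacy class of subgroups isomorphic to
$\PSU_3(8)$, and the normalizer of such a subgroup is the maximal subgroup
$(A_5\times\PSU_3(8){:}3){:}2$.}

Wilson's proof, the only one we know, builds $\PSU_3(8)$ from
$3\times\PSL_2(8)$. It is brief, but it draws on
\begin{itemize}
\item Norton's analysis \cite{Anatomy1} of the $(2,3,7)$ structure constants
of $\MM$, for both classes of elements of order $7$, which yields four
classes of $3\times\PSL_2(8)$;
\item the computer-assisted work \cite{maxB} on subgroups of the Baby
Monster, to discard two of these classes; and
\item the structure of the centralizers of subgroups $9$ and $9\times3$, to
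count the extensions of the class that survives.
\end{itemize}
We dispense with all three by starting from the Borel subgroup instead. No
subgroups or amalgams have to be enumerated. Apart from the existence of one
$\PSU_3(8)$, we quote only character values, standard centralizers, and the
structure of the $2$-local subgroups $2^{1+24}\udot\Co_1$ and
$2^3.2^6.2^{12}.2^{18}.(\PSL_3(2)\times3S_6)$. The rest is linear algebra
and elementary group theory, and is written out in full.

Two steps are taken from \cite{U38}: the use of elements of order $9$ to
exclude class $3C$, for which we include a proof, and the concluding use of an
element of order $19$. Wilson's work on $\Sz(8)$ \cite{Sz8} is the source of
the idea of placing a Borel subgroup in the normalizer of a $2^3$ and
comparing modules for an element of order $7$. Singular subgroups are as in
Meierfrankenfeld and Shpectorov \cite{MSh}. We use the notation of
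\cite{Atlas,FSG}. Character values, power maps and centralizers of elements
are from \cite{Atlas,oddlocals}; see also \cite{BMW}.

\section{Existence}\label{exist}
The Monster has a subgroup $A\cong A_5$ whose normalizer is the maximal
subgroup $(A\times U_0{:}3){:}2$, where $U_0\cong\PSU_3(8)$; see
\cite{Atlas,Anatomy1}. Clearly $U_0$ is the only subgroup of this normalizer
isomorphic to $\PSU_3(8)$. If $g\in U_0$ has order $19$, then $\gen g$ is a
Sylow subgroup of $\MM$. Its centralizer has shape $19\times A_5$, so is
$\gen g\times A$.

\section{Strategy for proving uniqueness}
Let $U\cong\PSU_3(8)$ be any subgroup of $\MM$. It has a Borel subgroup
$B=Q{:}T$, where $Q\cong2^{3+6}$ and $T=\gen s\times\gen t$, with $s$ of order
$7$ and $t$ of order $3$. Put $Z=Z(Q)$. We may identify $Q/Z$ with $\FF_{64}$
and $Z$ with $\FF_8$ so that squaring is the map $u\mapsto u^9$, and $T$ acts
on $Q/Z$ as multiplication by the $21$st roots of unity. Thus $T$ is
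irreducible on $Q/Z$, we have $Q=[Q,s]=[Q,t]$, and $[x,Q]=Z$ for all
$x\in Q\setminus Z$. As a module for $\gen s$, the group $Q/Z$ is the sum of
two copies of $Z$.

We also have $C_U(t)=\gen t\times L$, where $L\cong\PSL_2(8)$ contains $Z$,
$s$, and an involution $w$ inverting $s$. Moreover $L=\gen{Z,Z^w}$ and
$U=\gen{B,w}$. The involutions of $U$ are all conjugate, and they lie in
$\MM$-class $2B$, because a product of two $2A$-elements has order at most
$6$.

Our aim is to show that $C_\MM(U)$ is too large to be a proper subgroup of
$A_5$. We first show that $t$ is not in class $3C$, and then identify the
conjugacy class of $Z$. Inside $N_\MM(Z)$ we find a group of order at least
$18$ centralizing $B$. Finally we show that $w$ centralizes this group too.

\section{Fusion of elements of order $3$}\label{fusion}
We show that \emph{$t$ is not in class $3C$}. Suppose it is, so that
$N_\MM(\gen t)=S_3\times\Th$ and $L<\Th$. Let $\chi$ be the rational character
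of $\MM$ of degree $196883$. On the eigenspace of $t$ for a primitive cube
root of unity, $\Th$ has character
$$\theta(h)=(\chi(h)-\chi(ht))/3.$$
Since $\chi$ takes the values $-1$, $50$, $-1$ on $3C$, $7A$, $21C$, we have
$\theta(1)=65628$ and $\theta(s)=17$. In an orthonormal basis, and modulo
scalars, $t=\mathrm{diag}(\zeta,\zeta,\zeta^{-2})$ with $\zeta$ of order $9$,
and $L$ contains $a=\mathrm{diag}(\zeta,\zeta^{-1},1)$. Then $at$ is conjugate
to $a^2$, so $\theta(a)=0$.

The irreducible characters of $\Th$ of degree at most $65628$ are two of
degree $27000$, with value $1$ on $7A$, and the following.
$$\begin{array}{l|rrrrrr}
1A&1&248&4123&30628&30875&61256\\
7A&1&3&7&3&5&6\\
9A&1&5&-8&10&14&-7\\
9B&1&-4&1&10&5&-7\\
9C&1&2&4&1&2&2
\end{array}$$
As $\theta(s)=17$, the three smallest contribute at most $2\cdot4123+248$ to
the degree of $\theta$. The first two rows now leave only
\begin{gather*}
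61256+4123+248+1,\qquad 30628+30628+4123+248+1,\\
30875+30628+4123+1+1.
\end{gather*}
On elements of order $9$ these take only the values $\pm9$ and $18$. This
contradicts $\theta(a)=0$.

\section{The subgroup $2^3$}\label{singular}
For a $2B$-element $z$, write $E_z=O_2(C_\MM(z))\cong2^{1+24}$. Then
$C_\MM(z)/E_z\cong\Co_1$ acts on $E_z/\gen z$ as on $\Lambda/2\Lambda$, where
$\Lambda$ is the Leech lattice. If $y\in E_z$ is also in class $2B$, then
$z\in E_y$; see \cite{MSh}. A $2B$-pure subgroup is \emph{singular} if it lies
in $E_z$ for each of its involutions $z$. We need three facts from the
character tables, where traces are taken on $V=\Lambda\otimes\mathbb R$.
\begin{enumerate}
\item A non-central involution of $2\udot\Co_1$ has trace $\pm8$ or $0$. If
the trace is $0$, its image in $\Co_1$ (of class $2C$) commutes with no
element of order $7$.
\item If an element of order $4$ in $2\udot\Co_1$ has trace $\pm8$, then its
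square has trace $-8$.
\item Every element of order $4$ in $\MM$ commutes with an element of
order $7$.
\end{enumerate}

From now on fix an involution $z\in Z$, and put $E=E_z$. Let $\hat Q$ and
$\hat Z$ be the full preimages of $QE/E$ and $ZE/E$ in $2\udot\Co_1$, and let
$\hat t$ be the lift of $tE$ of order $3$. Note that
$\hat Q=\gen{-1}[\hat Q,\hat t]$.

We show that \emph{$Z$ is singular}. Suppose not. Since $s$ is transitive on
the four-subgroups of $Z$, none of them is singular, and so $Z\cap E=\gen z$
by the symmetry noted above. A normal subgroup of $Q$ either lies in $Z$ or
contains $Z$, whence $Q\cap E=\gen z$. Thus $|\hat Z|=8$ and
$\hat Q/\hat Z=Q/Z$. Now $\hat t$ centralizes $\hat Z$, and therefore so does
$[\hat Q,\hat t]$. Hence $\hat Z=\gen{-1}\hat Q'$ is central in $\hat Q$, and
it is elementary abelian because $\hat Q/\hat Z$ is.

It follows that $V$ is the sum of eigenspaces $V_\lambda$, for the four
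characters $\lambda$ of $\hat Z$ with $\lambda(-1)=-1$. At least three of
these spaces are non-zero, as $\hat Z$ is faithful, and (1) gives
$$\dim V_\lambda\le(2\cdot24+6\cdot8)/8=12.$$
For $u\in Q/Z$, with lift $\hat u\in\hat Q$, write
$\lambda(\hat u^2)=(-1)^{f_\lambda(u)}$. Then $f_\lambda$ is a $t$-invariant
quadratic form, that is, a Hermitian form on $Q/Z\cong\FF_4^3$. In a suitable
basis it is $u_1\bar u_1+\cdots+u_r\bar u_r$, where $r$ is its rank. For
$\lambda\ne\mu$, the form $f_\lambda+f_\mu$ is a non-zero linear functional of
$u^9$, so has rank $3$. In particular it vanishes on no $2$-space over
$\FF_4$, and the radicals of $f_\lambda$ and $f_\mu$ meet trivially.

The group $\hat Q/\ker\lambda$ is the direct product of $2^{6-2r}$ with a
central product of $r$ copies of $Q_8$ (read as a group of order $2$ if
$r=0$). So the irreducible real summands of $V_\lambda$ have dimension $1$,
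$4$, $4$, $16$ for $r=0,1,2,3$ respectively. Hence at most one of the four
forms has rank $3$. Since their pairwise sums have rank $3$, none has rank $0$
and at most one has rank $1$. Note also that $\hat u$ acts as $\pm1$ on each
summand of $V_\lambda$ if $u$ is in the radical of $f_\lambda$, and otherwise
has trace $0$ on $V_\lambda$.

Call a $1$-space $\FF_4u$ \emph{special} if $\hat u^2=1$, that is, if all four
forms vanish on it. We claim that \emph{each special $1$-space is the whole
radical of one of the forms}. Indeed, an element of $Q$ lying over $u$ squares
to $z$, so $\hat u$ has trace $\pm8$ by (1) and (3). Hence $u$ lies in the
radical $R$ of exactly one $f_\lambda$. As $V_\lambda$ has at most three
summands, each contributing $\pm4$ to the trace, it has exactly two. The
elements of $R$ whose lifts act as scalars on $V_\lambda$ therefore form a
$t$-invariant subgroup of index at most $2$, which must be $R$. So $\hat v$
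has trace $\pm8$ on $V$ for every non-zero $v\in R$. By (2), $\hat v^2$ is the
identity or has trace $-8$. Being trivial on the $8$-space $V_\lambda$, it is
in either case a scalar on $V_\lambda^\perp$. Thus $f_\mu+f_\nu$ vanishes on
$R$, where $V_\mu$ and $V_\nu$ are two other non-zero eigenspaces. Hence
$R=\FF_4u$, as claimed.

Let $n$ be the number of special $1$-spaces. The non-zero $u$ with
$\hat u^2=\pm1$ are the nine solutions of $u^9=z$, and they lie in three
$1$-spaces. Summing first over $\lambda$, we obtain
$$\sum_\lambda\sum_{u\in Q/Z}(-1)^{f_\lambda(u)}=4\bigl(1+3n-3(3-n)\bigr)
=24n-32.$$
A form of rank $1$, $2$, $3$ contributes $-32$, $16$, $-8$ respectively to the
left-hand side. So the sum is at least $-32+16+16-8=-8$, and $n\ge1$. Now a
form of rank $1$ vanishes only on its radical, whereas a special $1$-space is
the radical of a form of rank $2$, and lies in no other radical. So no form
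has rank $1$, the sum is at least $40$, and $n=3$. Take two special
$1$-spaces, the radicals of $f_\lambda$ and $f_\mu$, say. Both forms vanish on
the $2$-space which they span, and hence so does $f_\lambda+f_\mu$. This
contradiction shows that $Z$ is singular.

\section{The normalizer of $2^3$}\label{normalizer}
We recall the structure of this group from \cite{MSh} and
\cite[Section 8]{Sz8}. The singular subgroups of order $8$ are all conjugate,
and
$$N=N_\MM(Z)\cong2^3.2^6.2^{12}.2^{18}.(\PSL_3(2)\times3S_6).$$
The chief factors of $N$ in $O=O_2(N)$ are the modules $Z=3\otimes1$,
$1\otimes6$, $3^*\otimes4$ and $3\otimes6$. In suitable coordinates,
$Z/\gen z$ is spanned by the crosses of $(8,0^{23})$ and $(4^4,0^{20})$. The
second vector determines a sextet, whose tetrads are permuted as $S_6$ by
$C_\MM(Z)/O\cong3S_6$.

Let $\Lambda_i$ be the lattice of type $D_4$ spanned by the vectors of shape
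$(\pm4^2,0^{22})$ supported on the $i$th tetrad. The preimage $Y_i$ of
$\Lambda_i/2\Lambda_i$ in $E$ has order $2^5$ and contains $Z$. Let $Y$ be the
intersection of the $E_y$ for $1\ne y\in Z$, an abelian normal subgroup of
$N$. If $y$ maps to the coordinate cross, then $E\cap E_y$ has order $2^{13}$
and is the preimage of the span of all vectors of shape $(\pm4^2,0^{22})$; see
\cite{Conway}. The generators of $\Lambda_i$ have this shape with respect to
each of the three crosses in $Z/\gen z$, so $Y_i\le Y$. Thus
$1<|Y/Z|\le2^{10}$, and $Y/Z$ is the factor $1\otimes6$. Any three of the
$Y_i/Z$ are independent, since the Golay code has minimum weight $8$, so any
three of the $Y_i$ generate $Y$.

Commutation defines a homomorphism
$$\pi\colon O\to\Hom(Y/Z,Z)$$
to an irreducible $N$-module of order $2^{18}$. It is non-trivial on
$C_E(Z)$, so its kernel $X$ satisfies $O/X\cong3\otimes6$ and
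$X/Y\cong3^*\otimes4$.

Now $s$ centralizes $C_\MM(Z)/O$, so $Q=[Q,s]\le O$. All
$\gen s$-composition factors of $Q$ are isomorphic to $Z$, and none of those
of $X/Z$ is. Hence $Q\cap X=Z$. Furthermore, $QX/Y$ and $QY/Z$ are elementary
abelian, since $O$ centralizes $X/Y$ and $Y/Z$, and their homogeneous
components of type $Z$ are $QY/Y$ and $Q/Z$ respectively. It follows that
\emph{any element of $C_N(s)$ which normalizes $QX$ also normalizes $Q$}.

\section{The centralizer of the Borel subgroup}\label{borel}
We show that \emph{$|C_\MM(B)|\ge18$}. The element $\hat t$ fixes the
coordinate cross, so lies in $2^{12}{:}M_{24}$ and has trace $6$ or $0$. Trace
$0$ gives $\Co_1$-class $3D$, which lifts to $\MM$-class $3C$ (see
\cite[Section 4.2]{BMW}). By Section~\ref{fusion}, therefore, $\hat t$ has
trace $6$.

The automorphisms of $\Lambda_i$ which act trivially on $Y_i/Z$ and on
$Z/\gen z$ form an extraspecial group $P_i\cong2^{1+4}$, generated by the even
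sign changes and double transpositions of the four coordinates. Only $\pm1$
act trivially on $\Lambda_i/2\Lambda_i$, so
$P_i/\gen{-1}\cong\Hom(Y_i/Z,Z/\gen z)$. Since $Q\le O$, the group $\hat Q$
acts on each $\Lambda_i$ as a subgroup of $P_i$. Consider the restrictions
$$\pi_i\colon Q/Z\to\Hom(Y_i/Z,Z)$$
of $\pi$. If $\hat t$ fixes $\Lambda_i$, then $\pi_i$ is a map of $T$-modules
of order $64$, the first of which is irreducible. If in addition $\pi_i\ne0$,
then $\pi_i$ is bijective, and so $\hat Q$ induces the whole of $P_i$.

Having non-zero trace, $\hat t$ fixes at least three of the $\Lambda_i$. The
corresponding $Y_i$ generate $Y$, and $\pi(Q)\ne0$, so the previous paragraph
applies to at least one $i$. Hence $\hat Q$ is non-abelian. But $QE/E$ is
abelian, as $Z\le E$, so $\hat Q'=\gen{-1}$. Therefore $\hat Q$ induces a
non-abelian group on \emph{every} $\Lambda_i$, and every $\pi_i$ is non-zero.
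Since $\hat Q=\gen{-1}[\hat Q,\hat t]$, the element $\hat t$ acts
non-trivially on each $\Lambda_i$ that it fixes, and so has trace at most $1$
there. Its total trace is $6$, so it fixes all six. Consequently every $\pi_i$
is bijective, and $\hat Q$ induces $P_i$ for every $i$.

It also follows that $t$ maps to a generator of $O_3(3S_6)$. By coprime
action, the group $G=C_\MM(ZT)$ maps onto the centralizer $3A_6$ of this
element in $3S_6$. In particular $|G|\ge1080$.

As $\pi_1$ is onto, we may choose $x\in Q\setminus Z$ with $[Y_1,x]\le\gen z$.
A lift $\hat x\in\hat Q$ acts as $\pm1$ on $\Lambda_1$. Its commutators with
elements of $\hat Q$ lie in $\gen{-1}$ and are trivial on $\Lambda_1$, so
$\hat x$ is central in $\hat Q$. Hence it acts as $\pm1$ on every $\Lambda_i$,
and $[Y,x]\le\gen z$. Thus $\pi(x)$ is one of the $63$ non-zero elements of
$\Hom(Y/Z,\gen z)$. These are permuted by $G$, so the stabilizer $K$ of
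$\pi(x)$ in $G$ satisfies
$$|K|\ge1080/63>17.$$

The images of $\pi(x)$ under $T$ span $\pi(Q)$, and $K$ commutes with $T$, so
$[Q,K]\le X$. By Section~\ref{normalizer}, $K$ normalizes $Q$, whence
$[Q,K]\le Q\cap X=Z$. Now $t$ centralizes both $K$ and $[Q,K]$, so by the
three subgroups lemma $K$ centralizes $[Q,t]=Q$. Therefore $K$ centralizes
$B$.

\section{Proof of the theorem}
The element $st$ of order $21$ commutes with an element of order $5$ in $G$,
so is in class $21A$. Its centralizer, visible in $7\times\He$, is
$\gen s\times J$, where $J\cong3\udot A_7$ has centre $\gen t$. The order of
$G\le C_\MM(Z)$ is prime to $7$, so $G\le J$, and $G/\gen t$ is a point
stabilizer $A_6$ in $A_7$.

The involution $w$ normalizes $T$, and hence $J$. The image of $G\cap G^w$ in
$A_7$ contains a two-point stabilizer $A_5$, and $G\cap G^w$ centralizes
$\gen{Z,Z^w}=L$, which contains $w$. So $w$ acts on $A_7$ either trivially or
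as a transposition. The latter is impossible, because odd permutations invert
the centre of $3\udot A_7$, while $w$ centralizes $t$. Thus $w$ centralizes
$J/\gen t$, and hence the perfect group $J$. In particular, $K$ centralizes
$\gen{B,w}=U$.

By Sylow's theorem we may assume that $U$ contains the element $g$ of
Section~\ref{exist}. Then $C_\MM(U)$ lies in $\gen g\times A$ and does not
contain $g$, so it lies in $A$. It has order at least $18$, and proper
subgroups of $A_5$ have order at most $12$, so $C_\MM(U)=A$. Hence $U=U_0$,
and
$$N_\MM(U)=N_\MM(A)\cong(A_5\times\PSU_3(8){:}3){:}2.$$
This proves the theorem.

\end{document}
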